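# Certified Crossover Detection and Source Identification for Multifractal Time Series in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multifractal Detrended Fluctuation Analysis (MFDFA) depends on two decisions: where the scaling changes, and whether the observed multifractality requires nonlinear correlations. The MF-toolkit library automates both, without error guarantees. We give procedures with such guarantees for periodic, piecewise power-law filters driven by noise with random signs and arbitrary magnitudes, including heavy-tailed and multifractal noise. (1) At every record length $N$, the probability of reporting any false crossover is at most a chosen level $\alpha$. (2) For Gaussian noise, a change of order $\sqrt{(s/N)\log\log N}$ in the Hurst exponent at scale $s$ is detected, and this order is optimal. The crossover is enclosed in an interval whose length is optimal up to a factor $\sqrt{\log\log N}$. (3) A test with guaranteed level separates nonlinear correlations from the combined effect of heavy tails and linear correlations. The whole analysis takes $O(N\log^2N)$ operations. We also prove that the permutation test SPIC used in MF-toolkit can have a false-alarm probability tending to one on white noise. The results are theoretical, and the constants of the fast procedure are conservative.

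**METHOD SUMMARY**

*Nature of problem:* Count and locate the crossovers of one record, and decide whether it has nonlinear correlations, with controlled error probabilities.

*Solution method:* Second-order fluctuations in frequency bands receive error bars computed from fourth-order fluctuations of the same record. A crossover is reported only where no power law fits inside the bars.

*Restrictions:* The innovations are sign-symmetric. The filter is periodic, except in Section 3.7. Trends other than a constant are not covered.

## 1. Introduction

Records from physiology, turbulence, finance and geophysics are routinely summarized by scaling exponents obtained with DFA [1] or MFDFA [2]. These exponents are meaningful only within one scaling regime. Their interpretation also depends on whether the multifractality comes from the distribution of values or from temporal structure.

Mendez et al. [3] recently automated both steps in MF-toolkit. Crossovers are found with CDV-A [4] and SPIC [5], and sources are identified with shuffled and IAAFT surrogates [6]. Three difficulties remain. First, CDV-A has no significance level, and SPIC permutes regression residuals that are not exchangeable. Second, both methods show a systematic offset in the crossover position, which [3] regards as intrinsic and which earlier studies correct empirically [7, 8]. Third, IAAFT tests can reject a purely linear process when its innovations are not Gaussian [9].

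The closest rigorous work we know is that of Bardet and Bertrand [10] on multiscale fractional Brownian motion. It is Gaussian and asymptotic. For a known number of crossovers, it locates them with error $O_P(T^{-1/4})$ in a record of duration $T$. Asymptotic confidence bands for spectral densities are given in [11]. Faust [12] gives a finite-sample crossover test for a different problem, the return probabilities of independent random walks. We know of no finite-sample guarantee for crossovers in a single intermittent record, and of no optimal detection rate.

The contributions of this paper are:

- **Error control** at every $N$, for an unknown number of crossovers, with no moment or mixing assumption (Theorem 1).
- **Optimal sensitivity and location without offset** (Theorems 2 and 3). For Gaussian noise and a fixed crossover, the location error is $O(N^{-1/2}\sqrt{\log\log N})$.
- **Source identification** with guaranteed level and power (Theorem 4).
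- **Near-linear cost**, whatever the number of crossovers (Theorem 5).

Two general ideas are borrowed. Exact inference from random signs is established in econometrics [13, 14]. Reporting intervals on which no simple model fits comes from multiscale change-point inference [15, 16]. The main new ingredient is Lemma 2, which bounds the intermittency of the unobserved innovations from the data alone, without knowledge of the filter.

Section 2 describes the model and the procedures. Section 3 proves their properties, Section 4 treats their cost, and Section 5 concludes.

## 2. Theoretical Framework

### 2.1. Series with Crossovers

Time indices are taken modulo $N$, and frequencies lie in $(-N/2,N/2]$. We write $\hat x$ for the unitary discrete Fourier transform and $y(k)=\log(N/|k|)$ for the logarithmic scale of frequency $k$. The record satisfies

$$\hat x(k)=A(k)\,\hat\varepsilon(k),\qquad A(k)^2=e^{\varphi(y(k))},\qquad k\ne0. \tag{1}$$

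The mean of $x$ is arbitrary. We make two assumptions.

1. The function $\varphi$ is $L$-Lipschitz, with $L$ known.
2. The vector $\varepsilon$ is nonzero and, given its magnitudes $|\varepsilon_t|$, its signs are independent fair coins.

When $\varphi$ is piecewise linear, its slopes are $\beta=2H-1$, where $H$ is the Hurst exponent of the regime. Its $K$ corners $y_\times=\log s_\times$ are the *crossovers*. We write $\Delta$ for the absolute change of slope at a crossover.

With Gaussian white noise $\varepsilon$, equation (1) is the Fourier Filtering Method (FFM) used as the crossover benchmark in [3], and $s_\times$ is the scale imposed on the generator. Assumption 2 also admits symmetric Lévy noise, cascades with random signs, and increments of the multifractal random walk [17].

Put $u=\varepsilon/\|\varepsilon\|_2$ and $w_t=u_t^2$, and absorb $\|\varepsilon\|_2$ into $A$ and $\varphi$. Cut the record into segments $I$ of $\lfloor s\rfloor$ points, the last possibly shorter. The *effective number of segments* is

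$$n(s)=\Big[\sum_I\Big(\sum_{t\in I}w_t\Big)^2\Big]^{-1}.$$

It is about $N/s$ when the energy is evenly spread, and smaller for intermittent noise. Note that $n(s)\le n(1)=\|u\|_4^{-4}\le N$.

### 2.2. Band Fluctuations and Compatible Filters

Fix a level $\alpha\in(0,1)$ and a logarithmic bandwidth $h\in(0,\log2]$.

1. Put $y_j=\log2+jh$. Let $M$ be the largest integer with $Ne^{-y_M}(e^h-1)\ge1$, and assume $M\ge1$. Define the bands
$$B_j=\{k\neq0:\ y_{j-1}<y(k)\le y_j\},\qquad j=1,\dots,M.$$
The remaining $O(1)$ frequencies, including $0$, form $B_{M+1}$.

2. Let $P_j$ be the projection onto $B_j$, let $g_j$ be its convolution kernel, and put $p_j=|B_j|/N$. Then
$$g_j(0)=\sum_tg_j(t)^2=p_j,\qquad |g_j|\le p_j.$$
For $j\le M$, $p_j$ equals $e^{-y_j}$ up to factors depending only on $h$.

3. For $z\in\mathbb R^N$ define
$$\|z\|_{(j)}^4=p_j^{-2}\sum_{t,t'}g_j(t-t')^2z_t^2z_{t'}^2.$$
If $D_z$ is the diagonal matrix of $z$, then $\|z\|_{(j)}$ is $p_j^{-1/2}$ times the Schatten 4-norm of $P_jD_z$. It is therefore a norm. It is translation invariant and at most $\|z\|_2$.

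4. Put $\xi_j=\log(5j^2/\alpha)$, $\lambda_j=\pi(\sqrt{\xi_j}+\xi_j)$, and
$$\tau_j(z)=\pi\Big[\sqrt{\xi_j}\,\|z\|_{(j)}^2+\xi_j\min\big\{\|z\|_{(j)}^2,\ \|z\|_\infty^2/p_j\big\}\Big]. \tag{2}$$
For a unit vector, $\tau_j(z)\le\lambda_j\|z\|_{(j)}^2\le\lambda_j$.

5. Let $\varphi'$ be $L$-Lipschitz and $u'$ a real unit vector that together reproduce $x$ through (1). Call the pair *compatible* if
$$\big|\,\|P_ju'\|_2^2/p_j-1\big|\le\tau_j(u'),\qquad j=1,\dots,M+1. \tag{3}$$

Let $\tilde K$ be the smallest number of crossovers of a compatible piecewise linear filter. We call this the *direct* estimate. Computing it requires a search over filters, which the next two subsections avoid.

### 2.3. Certified Error Bars

Put $\kappa=(1+L\sqrt{2h})\,e^{Lh/2}$. For each norm $\|\cdot\|_*$ among $\|\cdot\|_{(j)}$, $\|\cdot\|_4$ and $\|\cdot\|_\infty$, compute

$$U_*=\kappa\sum_{i=1}^M\sqrt{p_i(1+\lambda_i)}\,\frac{\|P_ix\|_*}{\|P_ix\|_2}+\sqrt{p_{M+1}(1+\lambda_{M+1})}, \tag{4}$$

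with $0/0=0$. The *error bar* $\hat\tau_j$ is expression (2) with $U_{(j)}$ and $U_\infty$ in place of the two norms. It depends only on the data.

A function $\psi$ *passes* band $j\le M$ if

$$|Q_j(\psi)/p_j-1|\le\hat\tau_j,\qquad\text{where } Q_j(\psi)=\sum_{k\in B_j}|\hat x(k)|^2e^{-\psi(y(k))}. \tag{5}$$

The quantity $Q_j(0)$ is a squared second-order fluctuation function in which an ideal band-pass filter replaces polynomial detrending.

### 2.4. Crossover Detection

A *window* is a set of consecutive bands, identified with its range of $y$. A *line* is an affine function with slope in $[-L,L]$.

1. **Flag** a window if no line passes all of its bands.
2. **Count.** Let $\hat K$ be the largest number of pairwise disjoint flagged windows.
3. **Locate.** Let $W$ be a window of seven bands. Describe each line by its slope and its value at the centre of $W$. In these coordinates, take the smallest axis-parallel rectangle containing the lines that pass the three bands just before $W$. Do the same for the three bands just after $W$. Let $I(W)$ be the smallest interval containing all points of $W$ where a line from one rectangle meets a line from the other.

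A crossover is *isolated* if it is at distance at least $10h$ from every other crossover and from both ends of $[y_0,y_M]$.

### 2.5. Source Identification

The null hypothesis is that the magnitudes $|\varepsilon_t|$ are exchangeable. It allows any tails and any filter (1), so it contains every combination of a broad distribution with linear correlations in this model. The statistic is a frequency-domain relative of the cumulative sum of squares [18].

1. Compute $v=P_1x$ and $V(l)=\sum_tv_t^2e^{-2\pi ilt/N}$.
2. With $\omega_l=1/(l(l+1))$ for $1\le l\le|B_1|/4$, form $\Psi=\sum_l\omega_l|V(l)|^2/V(0)^2$.
3. Declare *nonlinear correlations* if
$$\hat\tau_1\le\tfrac12\qquad\text{and}\qquad\Psi>\frac{12\,e^{2Lh}\,U_4^4}{\alpha p_1^2}. \tag{6}$$

### 2.6. Methodological Guidelines

The choice $L=1$ covers $0\le H\le1$. A smaller $h$ resolves closer crossovers but widens the error bars.

The bound (4) is conservative. For $L=1$, $h=\log2$ and $\alpha=0.05$, its prefactors alone widen the bars by a factor of order $10^3$. The fast procedure is therefore informative only for very long records.

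The direct estimate does not suffer this loss, and Theorem 1 shows that it is always at least as sensitive. Deciding whether $\tilde K=0$ is a search over two parameters, the slope and the zero Fourier mode of $u'$.

## 3. Results and Discussion

Put $\Lambda=\log\log N$. Constants $C$ and $c$ depend only on $L$, $h$, $\alpha$ and a failure probability $\delta$. Statements involving them assume that $N$ exceeds a constant of the same kind. Theorem 1 and Theorem 4(i) hold for every $N$ with $M\ge1$.

### 3.1. Validation of the Error Bars

**Lemma 1.** *For any magnitudes, the event $\mathcal E$ that the true pair $(\varphi,u)$ is compatible has probability at least $1-\alpha$.*

*Proof.* Write $u_t=\eta_t|u_t|$ with random signs $\eta_t$. Then $\|P_ju\|_2^2=\eta^\top G\eta$, where $G=D_{|u|}P_jD_{|u|}$ is positive semidefinite and

$$\operatorname{tr}G=p_j,\qquad\|G\|_F=p_j\|u\|_{(j)}^2,\qquad\|G\|_{op}\le\min\{\|G\|_F,\|u\|_\infty^2\}.$$

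Let $G^\circ$ be $G$ with its diagonal removed. Its Frobenius and operator norms are at most those of $G$. For the operator norm, this holds because $G^\circ$ is a difference of two positive semidefinite matrices of norm at most $\|G\|_{op}$.

For a standard Gaussian vector $\gamma$,

$$\eta^\top G\eta-p_j=\eta^\top G^\circ\eta=\tfrac\pi2\,\mathbb E\big[\gamma^\top G^\circ\gamma\mid\operatorname{sign}\gamma=\eta\big].$$

By Jensen's inequality, the moment generating function of the left side is at most that of $\frac\pi2\gamma^\top G^\circ\gamma$. Diagonalizing the traceless matrix $G^\circ$ gives

$$\log\mathbb Ee^{\theta\gamma^\top G^\circ\gamma}\le\frac{\theta^2\|G\|_F^2}{1-2|\theta|\,\|G\|_{op}},\qquad 2|\theta|\,\|G\|_{op}<1.$$

The Chernoff argument of Laurent and Massart [19] now yields

$$\Pr\big\{|\eta^\top G\eta-p_j|>\pi(\|G\|_F\sqrt{\xi_j}+\|G\|_{op}\,\xi_j)\big\}\le2e^{-\xi_j}.$$

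The threshold is at most $p_j\tau_j(u)$, and $\sum_j2e^{-\xi_j}<\alpha$. ∎

**Lemma 2.** *Every compatible pair $(\varphi',u')$ satisfies $\|u'\|_*\le U_*$ for each norm in (4). Consequently $\tau_j(u')\le\hat\tau_j$, and $\varphi'$ passes every band.*

*Proof.* Fix $i\le M$. Let $a\le b$ be the smallest and largest positive frequencies in $B_i$, so that $\log(b/a)\le h$ and $b<2a$. On $B_i$ put $m(k)=e^{-\varphi'(y(k))/2}$, and let $\bar m$ be its maximum. Extend $m$ by $m(a)$ for $|k|<a$ and by $m(b)$ for $|k|>b$. Then $P_iu'$ is obtained from $P_ix$ by the Fourier multiplier $m$.

The function $f=m-m(b)$ vanishes for $|k|\ge b$. Write $\nabla f$ for its first difference. The Lipschitz condition gives

$$\|f\|_2^2\le2b\Big(\frac{\bar mLh}2\Big)^2,\qquad\|\nabla f\|_2^2\le2\Big(\frac{\bar mL}2\Big)^2\sum_{k=a}^{b-1}\log^2\Big(1+\frac1k\Big)\le\frac{\bar m^2L^2h}{b}.$$

We bound the convolution kernel $\check f$ by the Carlson–Beurling argument. Put $R(t)=b^{-2}+4\sin^2(\pi t/N)$. Since $|\sin(\pi t/N)|\ge2|t|/N$ for $|t|\le N/2$, comparison with an integral gives

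$$\frac1N\sum_t\frac1{R(t)}\le\frac{b^2}N+\frac{\pi b}4\le b\Big(\frac12+\frac\pi4\Big).$$

The Cauchy–Schwarz inequality with weight $R$, followed by Parseval's identity, gives

$$\|\check f\|_1^2\le b\Big(\frac12+\frac\pi4\Big)\big(b^{-2}\|f\|_2^2+\|\nabla f\|_2^2\big)\le\Big(\frac12+\frac\pi4\Big)\Big(1+\frac h2\Big)\bar m^2L^2h\le2\bar m^2L^2h.$$

The norm $\|\cdot\|_*$ is translation invariant, so

$$\|P_iu'\|_*\le(1+L\sqrt{2h})\,\bar m\,\|P_ix\|_*.$$

On the other hand, $m\ge\bar me^{-Lh/2}$ on $B_i$, and (3) gives

$$\bar m\|P_ix\|_2\le e^{Lh/2}\|P_iu'\|_2\le e^{Lh/2}\sqrt{p_i(1+\lambda_i)}.$$

Hence $\|P_iu'\|_*$ is at most the $i$th term of (4). For the last band, use $\|\cdot\|_*\le\|\cdot\|_2$ and (3). Summing over bands proves the first claim. The rest follows from $Q_j(\varphi')=\|P_ju'\|_2^2$. ∎

### 3.2. Size of the Error Bars

Define the *resolution* at scale $s$ by

$$r(s)=\sqrt{\frac\Lambda{n(s)}}+\Lambda\min\Big\{\frac1{\sqrt{n(s)}},\ s\,\|u\|_\infty^2\log N\Big\}. \tag{7}$$

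It is always at most $2\Lambda/\sqrt{n(s)}$.

**Lemma 3.** *Fix magnitudes with $n(1)\ge\Lambda^6$, and a scale $2\le s\le N$. On $\mathcal E$, outside an event of probability $\delta$, we have $U_4^4\le C/n(1)$. Moreover, every band $j\le M$ with $|y_j-\log s|\le11h$ satisfies*

$$U_{(j)}^4\le C/n(s),\qquad\hat\tau_j\le Cr(s).$$

*Proof.* *The norm of $u$.* The band $B_j$ consists of two intervals, so $|g_j(t)|\le\min\{p_j,1/|t|\}$ for $|t|\le N/2$. Between two segments that are $d$ positions apart, therefore, $g_j^2/p_j^2\le C(1+d)^{-2}$. This is summable in $d$, so

$$\|u\|_{(j)}^4\le C/n(s). \tag{8}$$

*Poorly resolved bands.* Call band $i$ poor if $\tau_i(u)>1/2$. Young's inequality gives $\|u\|_{(i)}^4\le1/(p_in(1))$, so a poor band has

$$p_i<4\lambda_i^2/n(1)\le C\Lambda^2/n(1).$$

Each ratio of norms in (4) is at most one, and the $p_i$ decay geometrically. The poor bands and the last term of (4) thus contribute at most $C\Lambda^{3/2}n(1)^{-1/2}$. By hypothesis this is at most $Cn(1)^{-1/4}\le Cn(s)^{-1/4}$. Since $n(1)^{-1}\le\|u\|_\infty^2$, it is also at most $C\sqrt{\log N}\,\|u\|_\infty$.

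*The other bands.* Let $a_i$ be the kernel of the multiplier $A\mathbf 1_{B_i}$, and put $z_i=a_i*u/\|a_i\|_2$. On $\mathcal E$ we have $\|P_iu\|_2^2\ge p_i/2$. Also $A$ varies by a factor at most $e^{Lh/2}$ on the band. Hence $\|P_ix\|_2\ge c\|a_i\|_2$, and

$$\|P_ix\|_*/\|P_ix\|_2\le C\|z_i\|_*.$$

Each $z_i(t)$ is a sum of independent signed terms with variance $\bar w_t$, where $\bar w=a_i^2*w/\|a_i\|_2^2$ is an average of translates of $w$. Thus $\mathbb Ez_i(t)^4\le3\bar w_t^2$, and by Cauchy–Schwarz,

$$\mathbb E\,z_i(t)^2z_i(t')^2\le3\bar w_t\bar w_{t'}.$$

The maps $w\mapsto\|P_jD_wP_j\|_F$ and $w\mapsto\|w\|_2$ are translation-invariant seminorms, so averaging translates does not increase them. This gives the first two bounds below. The third is the usual bound on a maximum of sub-Gaussian variables.

$$\mathbb E\|z_i\|_{(j)}^4\le3\|u\|_{(j)}^4,\qquad\mathbb E\|z_i\|_4^4\le\frac3{n(1)},\qquad\mathbb E\|z_i\|_\infty\le\sqrt{2\log2N}\,\|u\|_\infty.$$

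Since $\lambda_i\le C(1+\log i)$, we have $\sum_i\sqrt{p_i(1+\lambda_i)}\le C$. Apply Markov's inequality to $\sum_i\sqrt{p_i(1+\lambda_i)}\,\|z_i\|_*$ for each of the boundedly many norms involved. With (8), this gives

$$U_{(j)}^4\le C/n(s),\qquad U_4^4\le C/n(1),\qquad U_\infty^2\le C\|u\|_\infty^2\log N.$$

Finally, substitute into (2), using $\xi_j\le C\Lambda$ and $1/p_j\le Cs$. ∎

### 3.3. Automated Crossover Detection

**Theorem 1 (error control).** *Under the assumptions of Section 2.1, the following hold simultaneously with probability at least $1-\alpha$.*

*(i) There is no flagged window on which $\varphi$ is affine. If $\varphi$ is piecewise linear, every flagged window contains a crossover, and $\hat K\le\tilde K\le K$.*

*(ii) Whenever a seven-band window $W$ contains an isolated crossover, that crossover lies in $I(W)$.*

*Proof.* By Lemma 2, a compatible filter passes every band. If it is affine on a window, the corresponding line passes that window, which is then not flagged. A compatible piecewise linear filter therefore has a corner in the interior of each flagged window, so $\hat K\le\tilde K$. On $\mathcal E$ the true filter is compatible, which completes (i).

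For (ii), $\varphi$ coincides with a line $\ell_-$ on $[y_\times-10h,y_\times]$ and with a line $\ell_+$ on $[y_\times,y_\times+10h]$. These lines pass the three bands before and after $W$, respectively, and they meet at $y_\times$. ∎

**Theorem 2 (detection and location).** *There are constants $C_1,C_2$ with the following property. Fix magnitudes with $n(1)\ge\Lambda^6$, and suppose that an isolated crossover satisfies*

$$\Delta\ge C_1r(s_\times).$$

*With probability at least $1-\alpha-\delta$, the seven-band window centred on the band of $y_\times$ is flagged, and every seven-band window $W$ containing $y_\times$ satisfies*

$$y_\times\in I(W),\qquad|I(W)|\le C_2\,\frac{r(s_\times)}\Delta. \tag{9}$$

*If all $K$ crossovers meet these conditions, then $\hat K=\tilde K=K$ with probability at least $1-\alpha-K\delta$.*

*Proof.* Work on $\mathcal E$ and on the event of Lemma 3 for $s=s_\times$. All bands within $10h$ of $y_\times$ have $\hat\tau_j\le Cr(s_\times)$. Since $\Delta\le2L$, a large $C_1$ makes this at most $1/2$.

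Suppose a line $\ell$ passes such a band. Since $\varphi$ also passes it,

$$|\log(Q_j(\ell)/Q_j(\varphi))|\le4\hat\tau_j\le\rho,\qquad\text{with }\rho=Cr(s_\times).$$

The ratio is a weighted average of $e^{\varphi-\ell}$ over the band. By continuity, $|\varphi-\ell|\le\rho$ at some point of the band's closed range.

Now suppose $\ell$ passes three consecutive bands on one side of $y_\times$. The points obtained in the first and third bands are at least $h$ apart. The slope of $\ell$ is therefore within $2\rho/h$ of the true slope on that side. Also, $\ell$ is within $C\rho$ of the true line throughout $[y_\times-10h,y_\times+10h]$.

A line passing the whole centred window would be close to both true slopes, forcing $\Delta\le4\rho/h$. This is impossible for large $C_1$, so the window is flagged.

By the same estimates, every line in the first rectangle of Section 2.4 is within $C\rho$ of $\ell_-$ on $W$. Every line in the second is within $C\rho$ of $\ell_+$. If two such lines meet at $y$, then

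$$\Delta\,|y-y_\times|=|\ell_+(y)-\ell_-(y)|\le C\rho.$$

Together with Theorem 1(ii), this proves (9). The centred windows of distinct isolated crossovers are disjoint, so the last claim follows from Theorem 1(i). ∎

The interval in (9) contains the imposed crossover and shrinks with $r(s_\times)$. The offset reported in [3] is thus a feature of fitting broken lines to $\log F_2(s)$, and it can be avoided.

### 3.4. Optimality

For Gaussian innovations, Section 3.6 shows that $r(s)\le C\sqrt{s\Lambda/N}$ for $s\le N/(\log N)^5$. The next theorem shows that this order cannot be improved. Its proof uses the standard mixture and two-point methods. An iterated logarithm also arises for changes in time [20].

**Theorem 3 (lower bounds).** *Consider (1) with standard Gaussian white noise $\varepsilon$.*

*(i) Any test with level $\alpha$ on white noise has power at most $\alpha+o(1)$, as $N\to\infty$, against some single crossover with $N^{1/4}\le s_\times\le N^{3/4}$ and $\Delta=\frac14\sqrt{s_\times\Lambda/N}$.*

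*(ii) Let $N^{1/4}\le s\le N^{3/4}$ and $\sqrt{s/N}\le\Delta\le L$, and put $d=\sqrt{s/N}/(2\Delta)$. Any estimator of $y_\times$ errs by at least $d/2$ with probability at least $0.3$, for one of the positions $\log s$ and $\log s+d$.*

*Proof.* Here $\varphi$ denotes the filter before $\|\varepsilon\|_2$ is absorbed. The variables $|\hat x(k)|^2$, $1\le k<N/2$, are independent exponentials with means $e^{\varphi(y(k))}$. For the filters below, all other coordinates have a law that does not depend on $\varphi$.

(i) For $1\le m\le R=\lfloor\log N/(2\Lambda)\rfloor$, put

$$s_m=N^{1/4}(\log N)^m,\qquad k_m=N/s_m,\qquad\varphi_m(y)=-\tfrac14\sqrt{\Lambda/k_m}\,(y-\log s_m)_+.$$

These functions tend to zero uniformly on $y\le\log N$. Let $\mathcal L_m$ be the likelihood ratio against $\varphi=0$. Direct integration gives

$$\mathbb E_0\mathcal L_m\mathcal L_{m'}=\prod_k\frac1{1-(1-e^{\varphi_m})(1-e^{\varphi_{m'}})}\le\exp\Big(2\sum_k\varphi_m\varphi_{m'}\Big),$$

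where the functions are evaluated at $y(k)$. If $\varrho=k_{m'}/k_m\ge1$, comparison with an integral gives

$$\sum_{1\le k\le k_m}\log\frac{k_m}k\,\log\frac{k_{m'}}k\le k_m(2+\log\varrho).$$

The exponent is therefore at most $\Lambda(2+\log\varrho)/(8\sqrt\varrho)$. For $m=m'$ this equals $\Lambda/4$. Otherwise $\varrho\ge\log N$, and it is $o(1)$ uniformly.

The average $\bar{\mathcal L}$ of the $R$ ratios thus satisfies

$$\mathbb E_0\bar{\mathcal L}^2\le(\log N)^{1/4}/R+1+o(1)=1+o(1).$$

Hence $\mathbb E_0|\bar{\mathcal L}-1|\to0$, and the average power is at most $\alpha+o(1)$.

(ii) The filters $-\Delta(y-\log s)_+$ and $-\Delta(y-\log s-d)_+$ differ by at most $\Delta d\le1/2$, and only at frequencies $k<N/s$. Two exponential laws whose log-means differ by $|z|\le1$ have Kullback–Leibler divergence at most $z^2$. The total divergence is therefore at most $(N/s)\Delta^2d^2=1/4$. By Pinsker's inequality, the total variation distance is below $0.36$, so the two error probabilities sum to more than $0.64$. ∎

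### 3.5. Source Identification

Put $\tilde w(l)=\sum_tw_te^{-2\pi ilt/N}$. We measure the clustering of the innovations by

$$\Omega=n(1)\sum_l\omega_l|\tilde w(l)|^2.$$

**Theorem 4.** *(i) If the magnitudes are exchangeable, then $\mathbb E\Omega\le1$, and rule (6) declares nonlinear correlations with probability at most $2\alpha$.*

*(ii) There is a constant $C_3$ such that, for any magnitudes with $n(1)\ge\Lambda^6$ and $\Omega\ge C_3$, rule (6) declares them with probability at least $1-\alpha-2\delta$.*

*Proof.* Let $A_-$ and $A_+$ be the extreme values of $A$ on $B_1$, so that $A_+^2\le e^{Lh}A_-^2$. Write $v=Tu$, where $T$ is the symmetric circulant matrix with multiplier $A_1=A\mathbf 1_{B_1}$. Then $V(l)=u^\top Zu$, where

$$Z=T\,\mathrm{diag}(e^{-2\pi ilt/N})\,T,\qquad\|Z\|_{op}\le A_+^2.$$

Averaging over the signs gives

$$\mathbb EV(l)=b_l\,\tilde w(l),\qquad b_l=\frac1N\sum_kA_1(k)A_1(l-k).$$

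For $l\le|B_1|/4$, the band overlaps its shift by $l$ in at least $|B_1|/2$ points. Hence $p_1A_-^2/2\le b_l\le p_1A_+^2$. Using $2w_tw_{t'}\le w_t^2+w_{t'}^2$, we also obtain

$$\mathbb E|V(l)-b_l\tilde w(l)|^2=2\sum_{t\ne t'}|Z_{tt'}|^2w_tw_{t'}\le\frac{2A_+^4}{n(1)}. \tag{10}$$

(i) Condition on the unordered magnitudes, which fixes $n(1)$ and $A$. Averaging over their order gives, for $l\ne0$,

$$\mathbb E|\tilde w(l)|^2=\frac1{n(1)}-\frac{1-1/n(1)}{N-1}\le\frac1{n(1)}.$$

Since $\sum\omega_l\le1$, this proves $\mathbb E\Omega\le1$. With (10) and Markov's inequality,

$$\sum_l\omega_l|V(l)|^2\le\frac{3A_+^4}{\alpha\,n(1)}$$

with probability at least $1-\alpha$. On $\mathcal E$, Lemma 2 gives $1/n(1)\le U_4^4$. If moreover $\hat\tau_1\le1/2$, then $V(0)\ge A_-^2p_1/2$. Together these inequalities exclude (6).

(ii) We always have $V(0)\le A_+^2$. By (10), Markov's inequality and the triangle inequality, with probability at least $1-\delta$,

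$$\sqrt{n(1)\Psi}\ \ge\ \tfrac12p_1e^{-Lh}\sqrt\Omega-\sqrt{2/\delta}.$$

Apply Lemma 3 with $s=2$, noting that $n(2)\ge n(1)/2$. It gives $U_4^4\le C/n(1)$ and

$$\hat\tau_1\le\lambda_1U_{(1)}^2\le Cn(1)^{-1/2}\le\tfrac12.$$

So (6) holds once $C_3$ is large enough. ∎

### 3.6. Application to Synthetic Series

**Gaussian FFM series.** With probability at least $1-\delta$,

$$n(s)\ge cN/s,\qquad n(1)\ge cN,\qquad\|u\|_\infty^2\le C(\log N)/N.$$

The first two bounds follow from Markov's inequality and the law of large numbers, and the third from the Gaussian tail. For $s\le N/(\log N)^5$, equation (7) then gives $r(s)\le C\sqrt{s\Lambda/N}$. By Theorem 3, the detection threshold is optimal up to a constant, and (9) is optimal up to a factor of order $\sqrt\Lambda$.

**Broad distributions.** For independent, identically distributed symmetric innovations with finite fourth moment, the same argument gives $r(s)\le C\Lambda\sqrt{s/N}$. Here $C$ also depends on the distribution. Theorems 1 and 4(i) need no moments at all.

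**Binomial cascades.** Let $N=2^J$, and let $w$ be the binomial cascade with multipliers $a\ne1/2$ and $1-a$. Its correlation dimension is $D=-\log_2(a^2+(1-a)^2)$. We have $n(s)=(N/s)^D$ at dyadic scales, and the same up to constants at other scales. Hence

$$r(s)\le C\Lambda\,(s/N)^{D/2}.$$

Furthermore, Viète's product gives

$$|\tilde w(1)|=\prod_{m=1}^J\big|a+(1-a)e^{-2\pi i/2^m}\big|\ge|2a-1|\prod_{m\ge2}\cos\frac\pi{2^m}=\frac2\pi|2a-1|.$$

Thus $\Omega\ge2\pi^{-2}(2a-1)^2N^D$. For large $N$, Theorem 4 identifies the nonlinear source through any filter of the form (1).

**Additive noise.** Adding independent Gaussian white noise to an FFM series replaces $\varphi$ by $\log(e^\varphi+\sigma^2)$, which is still $L$-Lipschitz. The error bars remain valid. A flagged window then certifies that the noisy spectrum is not a power law there.

### 3.7. Non-Periodic Gaussian Records

For Gaussian data, the periodicity assumption can be removed.

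**Proposition 1.** *Let $x$ consist of $N$ consecutive values of a stationary Gaussian process with spectral density $e^{\varphi(\log(1/|f|))}$ for $|f|\le1/2$, where $\varphi$ is $L$-Lipschitz and $L<1$. In (5), use the bars*

$$\hat\tau_j=2\theta_j+\theta_j^2,\qquad\theta_j=\Big(1+\sqrt{\tfrac2{1-L}}\Big)\frac{1+\sqrt{2\xi_j}}{\sqrt{|B_j|}}.$$

*Then the conclusions of Theorems 1 and 2 about flagged windows, $\hat K$ and $I(W)$ hold with probability at least $1-\alpha$, with $r(s)=\sqrt{s\Lambda/N}$ and no condition on $n(1)$.*

*Proof.* We use Bartlett's decomposition of the periodogram. Write the process as unit white noise $\varepsilon$ filtered by the square root $A(f)$ of its spectral density. Let $\hat\varepsilon$ be the transform of $\varepsilon$ over the observed times. Put $f_k=k/N$ and $e_k=\hat x(k)/A(f_k)-\hat\varepsilon(k)$. Then

$$\mathbb E|e_k|^2=\int_{-1/2}^{1/2}\Big(\frac{A(f)}{A(f_k)}-1\Big)^2\frac{\sin^2\pi N(f-f_k)}{N\sin^2\pi(f-f_k)}\,df.$$

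The second factor is at most $1/(4N(|f|-|f_k|)^2)$. With $z=|f/f_k|$, the first is at most $(\max\{z,1/z\}^{L/2}-1)^2$. The substitution $z\mapsto1/z$ shows that the ranges $z<1$ and $z>1$ give equal bounds. Therefore

$$\mathbb E|e_k|^2\le\frac1{|k|}\int_1^\infty\Big(\frac{z^{L/2}-1}{z-1}\Big)^2dz\le\frac1{|k|}\int_1^\infty z^{L-2}\,dz=\frac1{(1-L)|k|}.$$

The sum over $B_j$ is at most $2/(1-L)$. By Gaussian concentration, outside an event of probability $3e^{-\xi_j}$,

$$\Big(\sum_{k\in B_j}|e_k|^2\Big)^{1/2}\le\sqrt{\tfrac2{1-L}}\,(1+\sqrt{2\xi_j}),\qquad\Big|\,\|P_j\varepsilon\|_2-\sqrt{|B_j|}\,\Big|\le1+\sqrt{2\xi_j}.$$

Hence $\sqrt{Q_j(\varphi+\log N)/p_j}$ is within $\theta_j$ of one. Since $\sum_j3e^{-\xi_j}<\alpha$, the function $\varphi+\log N$ passes every band with probability at least $1-\alpha$. Near a scale $s$ with $r(s)\le1$, we also have $\hat\tau_j\le Cr(s)$. These are the only facts that the proofs of the stated conclusions use. ∎

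For a fixed crossover, the location exponent is thus $1/2$, compared with $1/4$ in [10], and $K$ need not be known. The models are close but not identical: [10] samples a continuous-time process and also allows jumps in the spectrum.

### 3.8. False Alarms of SPIC

SPIC has no counterpart of Theorem 1, even for the simplest data.

**Proposition 2.** *Apply MFDFA with $q=2$ and linear detrending to Gaussian white noise at the scales $\nu,\nu+1,\dots,2\nu$. Run the SPIC test of no crossover against one crossover, with a fixed number $N_p$ of permutations and a level $\alpha\ge1/(N_p+1)$. Then*

$$\lim_{\nu\to\infty}\ \liminf_{N\to\infty}\ \Pr\{\text{SPIC rejects}\}=1.$$

The proof is in Appendix A. The reason is that $\log F_2(s)$ has a small deterministic curvature, and a permutation test responds to smooth residuals however small they are.

## 4. Performance and Availability

**Theorem 5.** *For fixed $L$ and $h$, the procedures of Sections 2.3–2.5 can be carried out in $O(N\log^2N)$ real-arithmetic operations, with the guarantees of Theorems 1, 2 and 4.*

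*Proof.* There are $M=O(\log N)$ bands. The signals $P_ix$, and the transforms of $(P_ix)^2$ and $g_j^2$, require $O(M)$ fast Fourier transforms. By Parseval's identity, each of the $O(M^2)$ norms $\|P_ix\|_{(j)}$ then costs $O(N)$. This gives all error bars and the source test.

For a line $a+\beta y$, condition (5) restricts $a$ to an interval determined by $\log Q_j(\beta y)$. Divide $[-L,L]$ into $O(N)$ cells of length at most $1/N$. Within a cell, $\log Q_j(\beta y)$ varies by at most $(\log N)/N$.

To evaluate it at the cell centres, expand $e^{-\beta(y(k)-y_j)}$ to order $O(\log N)$. The exponent is bounded by $Lh$, so the relative error is at most $1/N$. The moments of all bands cost $O(N\log N)$, and all evaluations cost $O(NM\log N)$.

Enlarge each interval of intercepts by these errors, and accept it for the entire cell. Intersecting the intervals along all windows costs $O(NM^2)$. A greedy scan then gives $\hat K$, and the accepted cells give the rectangles.

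Every passing line is accepted, which preserves Theorem 1. Every accepted line satisfies (5) up to $O((\log N)/N)$ on the logarithmic scale. Since $r(s)\ge N^{-1/2}$, this error is absorbed into $\rho$ in the proof of Theorem 2. ∎

Table 1 compares the guarantees. No software or numerical experiments accompany this paper, and we make no claim about measured running times or power at particular record lengths.

**Table 1.** Guarantees for crossover detection and source identification.

| Feature | MF-toolkit [3] | Bardet–Bertrand [10] | This work |
|---|---|---|---|
| Noise covered by proofs | None | Gaussian | Sign-symmetric (periodic), Gaussian (non-periodic) |
| False-alarm control | Can fail (Proposition 2) | Asymptotic | Every $N$ |
| Gaussian location error | Systematic offset | $T^{-1/4}$ | $N^{-1/2}\sqrt{\log\log N}$ |
| Optimal detection rate | Not studied | Not established | Yes, for Gaussian FFM |
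| Source test | Surrogates, no proved level | Not studied | Level at most $2\alpha$ |

## 5. Conclusion

Crossover detection and source identification can both be automated with proved error probabilities, in near-linear time. The error control survives arbitrary heavy tails and arbitrary intermittency, because the fourth-order fluctuations of a record bound the uncertainty of its second-order fluctuations. On the Gaussian benchmark of MF-toolkit, the detection threshold has the best possible order, and the location interval shrinks to the imposed crossover.

Several problems remain open. Our crossovers are those of the linear filter, so changes visible only at moments $q\ne2$ are not addressed. Polynomial trends, skewed innovations and non-periodic non-Gaussian records are outside the model. We do not claim that the cascade rate is optimal. Finally, a fast algorithm with the constants of the direct estimate would bring these guarantees to much shorter records.

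## Appendix A. Proof of Proposition 2

Let $\Pi$ be the projection onto affine functions on $s$ points. The profile of unit white noise has covariance $\min(i,j)$, which equals $-|i-j|/2$ up to terms removed by detrending. The expected residual sum of squares in a segment is therefore

$$\frac12\sum_{i,j}\Pi_{ij}|i-j|=\frac12\Big(\frac{s^2-1}3-\frac{s^2+1}5\Big)=\frac{s^2-4}{15}.$$

For fixed $\nu$, the law of large numbers gives $F_2(s)^2\to(s^2-4)/(15s)$. The residual of $\log F_2$ from a straight line in $\log s$ thus converges to the residual of

$$\tfrac12\log(1-4/s^2)=-2s^{-2}+O(\nu^{-4}).$$

Normalize this limiting residual to a unit vector $e$. Scaling does not affect the test.

As $\nu\to\infty$, the entries of $\sqrt\nu\,e$ approach, uniformly, the values of a nonzero continuous function of $z=s/\nu\in[1,2]$. This function is the normalized residual of $-z^{-2}$ after regression on $1$ and $\log z$. In particular, $\|e\|_\infty\le C\nu^{-1/2}$.

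The function cannot be orthogonal to every hinge $(\log z-t)_+$, as is seen by differentiating twice in $t$. Some hinge therefore removes a fixed fraction of the squared residual. The SPIC statistic, which is the ratio of the residual sums of squares without and with a hinge, is then at least $1+c$ for large $\nu$.

Now permute $e$ uniformly at random, and let $g$ be a fixed unit vector. Reveal the permuted entries one at a time. The Doob martingale of their inner product with $g$ starts at zero. Its $i$th increment is at most $2\|e\|_\infty|g_i-\bar g_i|$ in absolute value, where $\bar g_i$ is the mean of the later entries of $g$, taken as zero at the last step.

Hardy's inequality gives $\sum_i(g_i-\bar g_i)^2\le9$. By Azuma's inequality, the inner product exceeds $t$ in absolute value with probability at most $2e^{-c\nu t^2}$.

Apply this to the linear direction and to the $O(\nu)$ hinges, each orthogonalized against the affine functions and normalized. All these inner products tend to zero in probability, uniformly. The permuted statistic therefore tends to one.

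For fixed $\nu$, the finitely many inner products involved are continuous in the residual vector, so the same comparison holds as $N\to\infty$. With probability tending to one, the observed statistic exceeds all $N_p$ permuted values, and SPIC rejects. ∎
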